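\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{High-dimensional Laplace integrals on both sides\\ of the concentration threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let
$$
I(\la)=\Big(\frac{\la}{2\pi}\Big)^{d/2}\int_{\R^d}e^{-\la f(x)}\dd x,
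$$
where $f$ is strongly convex and its derivatives of orders $2,\dots,2L+2$ are bounded in operator norm, uniformly in $d$. Katsevich and Katsevich recently expanded $\log I(\la)$ with remainder $O(d^{L+1}/\la^L)$. Their expansion stops short of the concentration threshold $d\asymp\la$. We determine how accurate any deterministic method can be, below and above that threshold.

Let $e_N$ be the least worst-case error in $\log I(\la)$ among deterministic methods that evaluate $f$ and its derivatives at $N$ points. For $\la\le d^2$ and $d^{C}\le N\le e^{cd}$, we prove that
$$
d\,\min\Big\{1,\frac{d}{\la\log N}\Big\}^{L}\;\lesssim\; e_N\;\lesssim\; d\,\min\Big\{1,\frac{d\log d}{\la\log N}\Big\}^{L}.
$$
The upper bound is attained by an explicit convex program, solved in $N$ arithmetic operations. We also show that bounded error at polynomial cost is possible if and only if $d^{L+1}/\la^L$ is bounded. For a class of smooth $f$ that includes analytic exponents, the optimal cost is $\exp(d/\la)$, up to powers of $\log d$ in the exponent. In particular, it is quasi-polynomial at every fixed ratio $d/\la$.
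\end{abstract}

\section{Introduction}

Laplace's method replaces the integral
\begin{equation}\label{lap}
I(\la)=\Big(\frac{\la}{2\pi}\Big)^{d/2}\int_{\R^d}e^{-\la f(x)}\dd x
\end{equation}
by a deterministic expression in the derivatives of $f$. When $d$ grows with $\la$, the expansion of $I(\la)$ itself requires $d^2\ll\la$ \cite{K}. Katsevich and Katsevich \cite{KK} showed that the logarithm behaves much better. If $f$ has $2L+2$ derivatives bounded in operator norm near its minimizer, has identity Hessian there, and satisfies a mild growth condition, then
\begin{equation}\label{KK}
\log I(\la)=\sum_{k=1}^{L-1}b_k\la^{-k}+O\big(d^{L+1}/\la^L\big),
\end{equation}
provided $d\ge\log\la$ and the remainder is small. As $L$ increases, the admissible dimensions approach the concentration threshold $d\asymp\la$. Above it, the density $\pi\propto e^{-\la f}$ does not concentrate at the minimizer, and \cite{KK} regards this as the limit of Laplace asymptotics.

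Two questions remain. Is the remainder in \eqref{KK} a feature of one formula, or of the problem? And what can be done without randomness when $d^{L+1}/\la^L$ is large, in particular when $d\gg\la$?

\emph{We answer both questions for strongly convex $f$, with upper and lower bounds that match up to one factor of $\log d$ in the logarithm of the cost.} For every integer $n\gtrsim1+d/\la$ we construct an approximation of $\log I(\la)$ with error
\begin{equation}\label{intro-err}
O\Big(\frac{d^{L+1}}{(n\la)^L}\Big).
\end{equation}
Thus the large parameter can be multiplied by any factor $n$. When $n$ and $\la$ are polynomially bounded in $d$, the price is $d^{O(n)}$ evaluations of $f$ and $\nabla f$. Conversely, for $n$ up to a constant multiple of $d$, no deterministic method with $e^{n}$ evaluations improves on \eqref{intro-err}.

\paragraph{Significance.}
The results describe the deterministic complexity of \eqref{lap} at every ratio $d/\la$.
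\begin{enumerate}
\item The expansion \eqref{KK} is optimal. No deterministic method of polynomial cost has a worst-case error of smaller order.
\item Outside the range of \eqref{KK}, a fixed accuracy costs $\exp(d^{1+1/L}/\la)$, up to a logarithm in the exponent, as long as that exponent is at most $d$.
\item For smooth $f$ the exponent becomes $d/\la$, up to logarithms. The concentration threshold can therefore be crossed. What changes there is the cost: it is quasi-polynomial exactly when $d/\la$ is at most polylogarithmic in $d$.
\end{enumerate}
Above the threshold we assume global strong convexity, which \cite{KK} does not need. Below it, local assumptions suffice; see Section~\ref{sec:ext}.

\subsection{Application in physics and statistics}
In mean-field models the energy is proportional to the number of degrees of freedom, and $d/\la$ is the temperature. The expansion \eqref{KK} requires this temperature to vanish as the system grows. For convex smooth Hamiltonians, our method gives the total free energy, with vanishing additive error, at any fixed temperature. No product structure or sparsity is needed; see Section~\ref{sec:example}.

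In Bayesian statistics, \eqref{lap} is the model evidence, and posterior expectations are ratios of such integrals. We approximate both. The lower bounds apply to every deterministic surrogate built from evaluations of the log-posterior, including expansions about several adaptively chosen points.

\subsection{Related work}
Randomized algorithms approximate \eqref{lap} in polynomial time for every $\la$; see Ge, Lee and Lu \cite{GLL}. Our lower bounds therefore measure what is lost by giving up randomness. Holzm\"uller and Bach \cite{HB} found optimal rates for log-partition functions without convexity, with constants depending on $d$. Barvinok \cite{Bar} gives deterministic quasi-polynomial algorithms for Gaussian integrals whose exponent is a sum of weak terms, each involving few coordinates.

Our upper bound combines several known tools. We use the Bou\'e--Dupuis variational formula \cite{BD} and the Polchinski equation \cite{BBD}. Replacing small Gaussian increments by moment-matching discrete ones is the idea of cubature on Wiener space \cite{LV,LL} and of Kane's pseudorandom generator \cite{Kane}. Polynomial controls are used in stochastic programming \cite{BK}. For derivative bounds along the heat flow, see \cite{MS,St}. The new ingredient is a discrete step that is monotone and convex, and at the same time accurate to order $L$ with the dimension dependence of \eqref{KK}.

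Our lower bounds use functions that vanish near the queried points. This is the standard approach to lower bounds for integration. The closest construction is that of Hinrichs, Novak, Ullrich and Wo\'zniakowski \cite{HNUW}, who smooth the distance to a convex hull to obtain exponential lower bounds. We use a different function, in order to track the dependence on $N$.

\subsection*{Organization}
Sections~\ref{sec:notation} and~\ref{sec:main} contain the notation and the results. Section~\ref{sec:outline} defines the method and reduces the results to three lemmas, which are proved in Sections~\ref{sec:reg}--\ref{sec:fool}. Section~\ref{sec:ext} treats expectations and nonconvex exponents. Section~\ref{sec:example} gives a comparison with \cite{KK} and an example. Two elementary lemmas are in the appendix.

\section{Notation and conventions}\label{sec:notation}
For a symmetric $k$-linear form $T$, let $\|T\|_\op=\sup_{\|e\|=1}|T[e^{\otimes k}]|$. By Banach's theorem \cite{Ban}, $|T[v_1,\dots,v_k]|\le\|T\|_\op\prod_i\|v_i\|$. We write $Z$ for a standard Gaussian vector in $\R^d$, and set $s=2L+2$. The letter $C$ denotes absolute constants, which may change from line to line. Constants in $\lesssim$ may depend on $L$ and on the bound $A$ below, but not on $d$, $\la$, $n$ or $N$.

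Let $\CP_k$ be the set of partitions of $\{1,\dots,k\}$, and let $|\varpi|$ be the number of blocks of $\varpi\in\CP_k$. For a curve $x(\theta)$, the chain rule reads
\begin{equation}\label{chain}
\frac{\dd^k}{\dd\theta^k}G(x(\theta))=\sum_{\varpi\in\CP_k}\nabla^{|\varpi|}G(x)\big[x^{(|B|)}:B\in\varpi\big].
\end{equation}

A \emph{deterministic method with $N$ evaluations} chooses points $z_1,\dots,z_N$ one after another, learns $f$ and all its derivatives at each, and outputs a number. Each point may depend on the earlier answers. The lower bounds allow unlimited computation. The upper bounds use only $f$ and $\nabla f$, and count arithmetic operations on real numbers. Square roots and one-dimensional Gauss quadrature rules are taken as given.

\section{Statement of result}\label{sec:main}
Fix an integer $L\ge1$ and a number $A\ge3$.

\begin{assumption}\label{ass}
The function $f\in C^{2L+2}(\R^d)$ satisfies $f(0)=0$, $\nabla f(0)=0$, and
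$$
\nabla^2f(x)\succeq I_d,\qquad \|\nabla^kf(x)\|_\op\le A\quad(2\le k\le 2L+2),\qquad x\in\R^d.
$$
\end{assumption}

Let $\CF_L$ be the class of such $f$. Define $\CF_\infty$ in the same way, with the bounds $\|\nabla^kf(x)\|_\op\le A(k!)^3$ for all $k\ge2$. Let $e_N$ be the infimum, over deterministic methods with $N$ evaluations, of the worst-case error in $\log I(\la)$ on $\CF_L$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\la>0$.
\begin{enumerate}[label=(\arabic*)]
\item There is $C_1=C_1(A,L)$ such that, if $\la\le d^2$ and $d^{C_1}\le N\le e^d$, then
$$e_N\lesssim d\,\min\Big\{1,\frac{d\log d}{\la\log N}\Big\}^L.$$
\item If $2\le N\le e^{d/100}/8$, then
$$e_N\gtrsim d\,\min\Big\{1,\frac{d}{\la\log N}\Big\}^L.$$
\item For every integer $m\ge1$ there are $c_m>0$ and $d_m$, depending only on $m$ and $L$, such that
$$e_N\ge c_m\,d\,\min\{1,d/\la\}^L\qquad\text{whenever } d\ge d_m,\ N\le d^m.$$
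\end{enumerate}
\end{theorem}

Part (1) follows from the next result, in which the dependence on $A$ and $L$ is explicit.

\begin{theorem}\label{thm:alg}
Let $K=(5000AL^2)^2$. Let $n\ge A$ be an integer, and suppose
\begin{equation}\label{rho}
\frac{Kd}{n\la}\le\rho\le1.
\end{equation}
There is a deterministic algorithm that, for every $f\in\CF_L$, computes $\log I(\la)$ with error at most $CAd\rho^L$. It uses at most $(2d/\rho)^{CL^3n}$ arithmetic operations and evaluations of $f$ and $\nabla f$. The condition $\nabla f(0)=0$ may be relaxed to $\la\|\nabla f(0)\|^2\le Ad$.
\end{theorem}

Let $N(\varepsilon)$ be the least number of evaluations that guarantees error at most $\varepsilon$ on a given class.

\begin{corollary}\label{cor:cost}
Fix $0<\varepsilon\le1$, and let $d$ be sufficiently large. Constants below may depend on $\varepsilon$.
\begin{enumerate}[label=(\arabic*)]
\item Let $D=d^{1+1/L}/\la$. On $\CF_L$,
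$$\min\{D,d\}\lesssim\log N(\varepsilon)\lesssim(1+D)\log d,$$
where the lower bound holds once $D$ exceeds a constant. Along a sequence $(d,\la)$ with $d\to\infty$, $N(\varepsilon)$ is bounded by a polynomial in $d$ if and only if $d^{L+1}/\la^L$ is bounded.
\item On $\CF_\infty$, with constants depending only on $A$ and $\varepsilon$,
$$\min\{d/\la,d\}\lesssim\log N(\varepsilon)\lesssim(1+d/\la)\log^{14}d,$$
where the lower bound holds once $d/\la$ exceeds a constant.
\end{enumerate}
The upper bounds also hold for the number of arithmetic operations.
\end{corollary}

\section{Proof outline}\label{sec:outline}

\subsection{Key steps}
\textbf{Step 1: splitting the Gaussian.} We write $I(\la)=\E e^{-V(Z)}$ and split $Z$ into $n$ independent pieces of variance $1/n$. Integrating out one piece is a Laplace problem with large parameter $n\la$, which is below the threshold when $n\gg d/\la$. Convexity ensures that the intermediate exponents keep their dimension-free derivative bounds.

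\medskip\noindent
\textbf{Step 2: a stable Laplace step.} One cannot simply iterate \eqref{KK}. Each step would have to differentiate the approximate output of the previous one, which amplifies its error by powers of $d$. Instead we use the variational formula for $\log\E e^{-V}$. We restrict the controls to polynomials of degree $L$ and replace the Gaussian by a cubature rule with positive weights. The resulting operator is monotone, so the errors of successive steps merely add.

\medskip\noindent
\textbf{Step 3: one convex program.} The $n$ steps together form a well-conditioned convex problem on a finite tree. Gradient descent solves it in logarithmically many iterations.

\medskip\noindent
\textbf{Step 4: hiding a perturbation.} Given $N$ queries, we construct a perturbation of a quadratic $f$ that vanishes near all of them. It comes from the logarithm of the Gaussian measure of a translated polyhedron, whose derivatives are cumulants with dimension-free bounds.

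\subsection{Roadmap}
Put $V(x)=\la f(x/\sqrt\la)-\|x\|^2/2$. Then $V$ is convex, $I(\la)=\E e^{-V(Z)}$, and
\begin{equation}\label{Vbd}
\|\nabla^kV\|_\op\le A\la^{1-k/2},\qquad 2\le k\le s.
\end{equation}
For $0\le t\le1$ define
$$U_t(y)=-\log\E\exp\big(-V(y+\sqrt{1-t}\,Z)\big).$$
Thus $U_1=V$ and $U_0(0)=-\log I(\la)$.

\begin{lemma}\label{lma:reg}
Each $U_t$ is convex. With $b=6sA/\sqrt\la$, it satisfies $\|\nabla^kU_t\|_\op\le Ab^{k-2}$ everywhere, for $2\le k\le s$.
\end{lemma}

\begin{definition}[Laplace step]\label{def:S}
Given $n$ and $\rho$, let
$$\delta=1/n,\qquad M=\lceil\rho^{-L}\rceil,\qquad h=\delta/M,\qquad q=(4L+2)L.$$
Let $\gamma$ be the standard Gaussian law of $\xi=(\xi_1,\dots,\xi_M)\in(\R^d)^M$. Let $\nu$ be a probability measure with at most $(Md+1)^q$ atoms that has the same moments as $\gamma$ through degree $q$ (Lemma~\ref{lma:cub}).

Let $\CH$ be the space of \emph{controls} $u=(u_0,\dots,u_{M-1})$, where $u_i$ is an $\R^d$-valued polynomial of degree at most $L$ in $\xi_1,\dots,\xi_i$. Set
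$$\|u\|^2=h\sum_{i=0}^{M-1}\E\|u_i\|^2,\qquad Y_u=\sqrt h\sum_{i=1}^M\xi_i+h\sum_{i=0}^{M-1}u_i.$$
The norm is the same under $\gamma$ and $\nu$. For convex $W:\R^d\to\R$, define
$$(SW)(y)=\min_{u\in\CH}\Big\{\E_\nu W(y+Y_u)+\tfrac12\|u\|^2\Big\}.$$
\end{definition}

\begin{lemma}\label{lma:step}
If $n\ge A$ and \eqref{rho} holds, then for $0\le t\le1-\delta$,
$$\sup_{y\in\R^d}|SU_{t+\delta}(y)-U_t(y)|\le CA\,\delta d\rho^L.$$
\end{lemma}

Neither lemma uses the value of $\nabla f(0)$. The third lemma gives the lower bounds.

\begin{lemma}\label{lma:fool}
Let $x_1,\dots,x_N\in\R^d$ and $X\sim\mathcal N(0,\frac12I_d)$. In each case below there is a smooth $\phi:\R^d\to[0,1]$ that vanishes near $0$ and near every $x_j$, has $\E\phi(X)\ge\frac12$, and satisfies the stated bound for all $k\ge2$.
\begin{enumerate}[label=(\arabic*)]
\item If $\sigma^2:=d/(100\log(8N))\ge1$, then $\|\nabla^k\phi\|_\op\le C^k(k!)^3d^{-1}\sigma^{2-k}$.
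\item If $N\le d^m$ and $d\ge d_m$, then $\|\nabla^k\phi\|_\op\le C_{m,k}\,d^{-k/2}$.
\end{enumerate}
\end{lemma}

We now deduce the results of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The operator $S$ preserves convexity, is monotone, and commutes with adding constants. Hence $\sup|SW-SW'|\le\sup|W-W'|$. Applying Lemma~\ref{lma:step} $n$ times gives
\begin{equation}\label{nested}
|S^nV(0)+\log I(\la)|\le CAd\rho^L.
\end{equation}

It remains to compute $S^nV(0)$. Let $\xi^1,\dots,\xi^n$ be independent with law $\nu$. A strategy $\mathbf u=(u^1,\dots,u^n)$ assigns a control $u^j\in\CH$ to each value of $(\xi^1,\dots,\xi^{j-1})$. Put
$$\|\mathbf u\|^2=\sum_j\E\|u^j\|^2,\qquad X_{\mathbf u}=\sum_jY_{u^j}(\xi^j),\qquad \CJ(\mathbf u)=\E V(X_{\mathbf u})+\tfrac12\|\mathbf u\|^2.$$
Controls at different nodes of the tree are separate variables, so backward induction gives $S^nV(0)=\min\CJ$.

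By Cauchy--Schwarz, $\E\|X_{\mathbf u}-X_{\mathbf u'}\|^2\le\|\mathbf u-\mathbf u'\|^2$. Thus $\CJ$ is $1$-strongly convex and its gradient is $(1+A)$-Lipschitz. At $\mathbf u=0$ the vector $X_{\mathbf u}$ has mean zero and covariance $I_d$, so $\CJ(0)\le Ad/2$. Convexity of $V$ gives
$$\CJ(\mathbf u)\ge-\|\nabla V(0)\|\,\|\mathbf u\|+\tfrac12\|\mathbf u\|^2\ge-Ad/2,$$
because $\|\nabla V(0)\|^2=\la\|\nabla f(0)\|^2\le Ad$.

Run gradient descent from $0$ with step $1/(1+A)$. Each iteration multiplies $\CJ-\min\CJ$ by at most $1-1/(1+A)$. After $\lceil(1+A)\log M\rceil$ iterations, this difference is at most $Ad/M\le Ad\rho^L$. We output the final value of $-\CJ$.

The component $(j,i)$ of $\nabla\CJ$ is $u^j_i$ plus the orthogonal projection of $\nabla V(X_{\mathbf u})$ onto the space in which $u^j_i$ lies. The normalized Hermite polynomials of degree at most $L$ are orthonormal under $\nu$. Each projection is therefore an explicit weighted sum over the leaves, of which there are at most $(Md+1)^{qn}$. Since $Md+1\le(2d/\rho)^{2L}$, $q\le6L^2$ and $A\le n$, the total cost is at most $(2d/\rho)^{CL^3n}$. This includes the construction of $\nu$.
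\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), let $n=\lfloor\log N/(5CL^3\log d)\rfloor$, with $C\ge1$ the constant of Theorem~\ref{thm:alg}. Then $A\le n\le d$ if $C_1$ is large enough. Put $\rho=Kd/(n\la)$.

If $\rho\le1$, apply Theorem~\ref{thm:alg}. Since $\rho\ge d^{-3}$, we have $2d/\rho\le d^5$, so the cost is at most $N$. If $\rho>1$, the claimed bound is of order $d$, and we output $0$. This suffices because $\|x\|^2/2\le f\le A\|x\|^2/2$ gives $|\log I(\la)|\le\frac d2\log A$.

For (2) and (3), run the method on $f_0(z)=\|z\|^2$, and let $z_1,\dots,z_N$ be its queries. Apply Lemma~\ref{lma:fool} to $x_j=\sqrt\la z_j$, and set
$$f_1(z)=\|z\|^2-\frac a\la\,\phi(\sqrt\la z).$$
Then $f_1\in\CF_L$ provided
\begin{equation}\label{acond}
a\,\|\nabla^k\phi\|_\op\le\la^{1-k/2},\qquad2\le k\le s.
\end{equation}
The method receives the same answers for $f_0$ and $f_1$, so it gives the same output. By Jensen's inequality, the two values of $\log I(\la)$ differ by
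$$\log\E e^{a\phi(X)}\ge a/2.$$
Hence $e_N\ge a/4$. In case (1) of the lemma, \eqref{acond} holds with $a=c\,d\min\{1,\sigma^2/\la\}^L$ and $c=c(L)$. In case (2), it holds with $a=c\,d\min\{1,d/\la\}^L$ and $c=c(m,L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
For (1), use Theorem~\ref{thm:alg} with $\rho=(\varepsilon/(CAd))^{1/L}$ and the least admissible $n$. Then $n\lesssim1+D$, which gives the upper bound. Since $D^L=d^{L+1}/\la^L$, Theorem~\ref{thm:main}(2) gives the lower bound. If $D$ is unbounded, Theorem~\ref{thm:main}(3) rules out every polynomial bound on $N(\varepsilon)$.

For (2), choose $L=\lceil\log(8CAd/\varepsilon)\rceil$. Replace $f(x)$ by $s^6f(x/s^3)$ and $\la$ by $\la/s^6$. This leaves $I$ unchanged. Since $k!\le2s^{k-2}$ for $2\le k\le s$, the new function lies in $\CF_L$ with bound $8A$. Apply Theorem~\ref{thm:alg} with $\rho=1/e$ and $n\le C(A)(1+L^{10}d/\la)$. The logarithm of the cost is at most $CL^3n\log(2ed)$, as required.

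For the lower bound, let $C$ be the constant of Lemma~\ref{lma:fool}(1), and suppose $\sigma^2\ge\max\{1,C^2\la\}$. With $a=d/(8C^2)$ we have $a\la^{k/2-1}\|\nabla^k\phi\|_\op\le(k!)^3/8$ for all $k\ge2$. Hence $f_1\in\CF_\infty$, and the error is at least $a/4>1$. The condition on $\sigma$ holds whenever $\log(8N)$ is below a small constant times $\min\{d/\la,d\}$.
\end{proof}

\section{Proof of Lemma~\ref{lma:reg}}\label{sec:reg}
The case $t=1$ is \eqref{Vbd}. Let $\tau=1-t\in(0,1]$. Then $U_t$ is smooth. It is convex by Pr\'ekopa's theorem \cite{Pre}, which states that marginals of log-concave functions are log-concave. Moreover,
$$\nabla U_t(y)=\int\nabla V\,\dd\pi_y,\qquad\pi_y(x)\propto\exp\Big(-V(x)-\frac{\|x-y\|^2}{2\tau}\Big).$$
The measure $\pi_y$ is stationary for the diffusion
$$\dd X_r=-\Big(\frac{X_r-y}{\tau}+\nabla V(X_r)\Big)\dd r+\sqrt2\,\dd B_r,\qquad X_0=y.$$
Two solutions driven by the same Brownian motion approach each other at rate $1/\tau$. Hence $\E\nabla V(X_r)\to\nabla U_t(y)$ as $r\to\infty$.

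For a fixed Brownian path, $X_r$ is a $C^{s-1}$ function of $y$. Fix a unit vector $e$. Let $X_r^{(k)}$ be the $k$th derivative in the direction $e$, and let $a_k$ be the supremum of its norm over $r$, $y$ and the path. With $H_r=\nabla^2V(X_r)\succeq0$,
$$\partial_rX_r^{(1)}=-(\tau^{-1}+H_r)X_r^{(1)}+\tau^{-1}e,\qquad X_0^{(1)}=e.$$
It follows that $a_1\le1$. For $2\le k\le s-1$, the chain rule gives $X_0^{(k)}=0$ and
$$\partial_rX_r^{(k)}=-(\tau^{-1}+H_r)X_r^{(k)}-\sum_{\varpi\in\CP_k,\ |\varpi|\ge2}\nabla^{|\varpi|+1}V(X_r)\big[X_r^{(|B|)}:B\in\varpi\big].$$
Let $\beta=A/\sqrt\la$. By \eqref{Vbd}, $\|\nabla^{j+1}V\|_\op\le\beta^{j-1}$ for $j\ge2$. Since $\tau\le1$, we obtain
$$a_k\le\sum_{\varpi\in\CP_k,\ |\varpi|\ge2}\beta^{|\varpi|-1}\prod_{B\in\varpi}a_{|B|}.$$

We also have $\|\nabla^{j+1}V\|_\op\le A\beta^{j-1}$ for $j\ge1$. By \eqref{chain} and Lemma~\ref{lma:tree}, the $k$th derivative of $y\mapsto e^\top\E\nabla V(X_r)$ in the direction $e$ is bounded by $A$ if $k=1$. For $2\le k\le s-1$ it is bounded by
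$$2A(3k\beta)^{k-1}\le Ab^{k-1}.$$
These bounds do not depend on $r$. They imply the corresponding bounds on finite differences, which pass to the pointwise limit $e^\top\nabla U_t$. Hence $|\partial_e^{k+1}U_t|\le Ab^{k-1}$ for $1\le k\le s-1$. \qed

\section{Proof of Lemma~\ref{lma:step}}\label{sec:step}
Fix $t$ and $y$, and recall that $A\delta\le1$. Write $W=U_{t+\delta}$ and $\CE=\delta d\rho^L$. For $\mu\in\{\gamma,\nu\}$, let
$$J_\mu(u)=\E_\mu W(y+Y_u)+\tfrac12\|u\|^2.$$
We construct a control $u^*\in\CH$ that nearly minimizes both $J_\gamma$ and $J_\nu$.

\subsection{The Gaussian control problem}
Let $\mathcal A\supset\CH$ be the Hilbert space of all $u$ such that $u_i\in L^2(\gamma)$ depends only on $\xi_1,\dots,\xi_i$. Realize the vectors $\sqrt h\xi_i$ as the increments of a Brownian motion on the grid $r_i=t+ih$. For $u\in\mathcal A$, put $u_r=u_i$ on $[r_i,r_{i+1})$, and let
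$$X_r=y+B_r-B_t+\int_t^ru_{r'}\,\dd r'.$$
Since $e^{-U_r}$ solves the backward heat equation,
\begin{equation}\label{HJ}
\partial_rU_r+\tfrac12\Delta U_r=\tfrac12\|\nabla U_r\|^2.
\end{equation}
It\^o's formula gives the verification identity behind the Bou\'e--Dupuis formula:
\begin{equation}\label{verif}
J_\gamma(u)-U_t(y)=\frac12\,\E\int_t^{t+\delta}\|u_r+\nabla U_r(X_r)\|^2\dd r\ \ge0.
\end{equation}
The stochastic integral is a martingale because $\nabla U_r$ grows at most linearly, uniformly in $r$. If $t+\delta=1$, we stop just before time $1$ and pass to the limit.

The gradient of $J_\gamma$ on $\mathcal A$ is Lipschitz with constant $1+A\delta\le2$. A gradient step of size $1/2$, together with the lower bound in \eqref{verif}, gives
\begin{equation}\label{grad}
\|\nabla J_\gamma(u)\|^2\le4\big(J_\gamma(u)-U_t(y)\big).
\end{equation}
Consequently, for $u,u'\in\mathcal A$,
\begin{equation}\label{compare}
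J_\gamma(u')-U_t(y)\le2\big(J_\gamma(u)-U_t(y)\big)+2\|u'-u\|^2.
\end{equation}

Define the feedback control $\bar u_i=-\nabla U_{r_i}(X_{r_i})$ recursively. On $[r_i,r_{i+1})$, let $\zeta_r=\bar u_i+\nabla U_r(X_r)$, so that $\zeta_{r_i}=0$. Differentiating \eqref{HJ} in space and applying It\^o's formula gives
$$\dd\zeta_r=\nabla^2U_r(X_r)\,\zeta_r\,\dd r+\nabla^2U_r(X_r)\,\dd B_r.$$
Thus $\partial_r\E\|\zeta_r\|^2\le2A\,\E\|\zeta_r\|^2+A^2d$. Since $Ah\le1$, it follows that $\E\|\zeta_r\|^2\le8A^2dh$. By \eqref{verif} and the choice of $M$,
\begin{equation}\label{ubar}
J_\gamma(\bar u)-U_t(y)\le4A^2d\delta^2/M\le4A\CE.
\end{equation}

\subsection{A polynomial control}
We expand $\bar u$ in the amplitude $\theta\in[0,1]$ of the noise. Let $x_0(\theta)=y$ and
$$v_i(\theta)=-\nabla U_{r_i}(x_i(\theta)),\qquad x_{i+1}(\theta)=x_i(\theta)+hv_i(\theta)+\theta\sqrt h\,\xi_{i+1}.$$
Then $\bar u_i=v_i(1)$. Put
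$$w_i=\sqrt h\sum_{j\le i}\xi_j,\qquad\omega=\max_{i\le M}\|w_i\|,\qquad a_k=\max_{i,\theta}\|x_i^{(k)}(\theta)\|.$$
The matrices $H_i=\nabla^2U_{r_i}(x_i)$ satisfy $0\preceq H_i\preceq AI_d$, so $\|I_d-hH_i\|_\op\le1$. We have
$$x_{i+1}'-w_{i+1}=(I_d-hH_i)(x_i'-w_i)-hH_iw_i,$$
and therefore $a_1\le(1+A\delta)\omega\le2\omega$.

For $k\ge2$, differentiate the recursion $k$ times. The term containing $x_i^{(k)}$ is $(I_d-hH_i)x_i^{(k)}$, and the others are bounded by Lemma~\ref{lma:reg}. Summing over $i$ and using $A\delta\le1$ gives
$$a_k\le\sum_{\varpi\in\CP_k,\ |\varpi|\ge2}b^{|\varpi|-1}\prod_{B\in\varpi}a_{|B|}.$$
By \eqref{chain} and Lemma~\ref{lma:tree}, $\|v_i^{(k)}\|\le2A(3kb)^{k-1}(2\omega)^k$ for $1\le k\le L+1$. Since $k^{k-1}/k!\le e^{k-1}$ and $6e<17$,
\begin{equation}\label{vk}
\|v_i^{(k)}(\theta)\|/k!\le4A\omega\,(17b\omega)^{k-1}.
\end{equation}

Define
$$u_i^*=\sum_{k=0}^Lv_i^{(k)}(0)/k!,\qquad X^*=y+Y_{u^*},\qquad\bar x=x_M(0).$$
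The function $v_i$ depends only on $\theta\xi_1,\dots,\theta\xi_i$. Hence $v_i^{(k)}(0)$ is a homogeneous polynomial of degree $k$ in $\xi_1,\dots,\xi_i$, and $u^*\in\CH$. The point $\bar x$ is deterministic. Taylor's theorem and \eqref{vk} give
\begin{equation}\label{pointwise}
\|u_i^*-\bar u_i\|\le4A\omega(17b\omega)^L,\qquad\|X^*-\bar x\|\le\omega\Big(1+4\sum_{k=0}^{L-1}(17b\omega)^k\Big).
\end{equation}

By Doob's inequality and the bound $q\le6L^2$,
$$(\E_\gamma\omega^q)^{1/q}\le2\sqrt{q\delta d}\le\Omega:=5L\sqrt{\delta d}.$$
Since $b\le24LA/\sqrt\la$, condition \eqref{rho} implies
\begin{equation}\label{small}
17b\Omega\le\tfrac12\sqrt\rho,\qquad\Omega^2(17b\Omega)^{2L}\le25L^24^{-L}\CE\le7\CE.
\end{equation}
Note that $q=(2s-2)L\ge2L+2$. Taking Gaussian moments in \eqref{pointwise}, and using Minkowski's inequality for the second bound, we get
\begin{equation}\label{moments}
\|u^*-\bar u\|^2\le CA\CE,\qquad\big(\E_\gamma\|X^*-\bar x\|^{2s-2}\big)^{1/(2s-2)}\le9\Omega.
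\end{equation}
Combining this with \eqref{grad}, \eqref{compare} and \eqref{ubar} yields
\begin{equation}\label{ustar}
0\le J_\gamma(u^*)-U_t(y)\le CA\CE,\qquad\|\nabla J_\gamma(u^*)\|^2\le CA\CE.
\end{equation}

\subsection{Passing to the cubature rule}
Write $W=p+R$, where $p$ is the Taylor polynomial of $W$ at $\bar x$ of degree $s-1$. By Lemma~\ref{lma:reg},
$$|R(x)|\le Ab^{2L}\|x-\bar x\|^s,\qquad\|\nabla R(x)\|\le Ab^{2L}\|x-\bar x\|^{s-1}.$$
Since $s$ is even, the quantities $p(X^*)$, $\|X^*-\bar x\|^s$ and $\|X^*-\bar x\|^{2s-2}$ are polynomials in $\xi$ of degree at most $q$. Their expectations under $\nu$ and $\gamma$ agree. By \eqref{small} and \eqref{moments},
\begin{equation}\label{value}
|J_\nu(u^*)-J_\gamma(u^*)|\le2Ab^{2L}(9\Omega)^{2L+2}\le CA\CE.
\end{equation}

Next, let $\varphi\in\CH$ and $\Phi=h\sum_i\varphi_i$. Under either measure, $\E\|\Phi\|^2\le\delta\|\varphi\|^2$. The polynomial $\nabla p(X^*)^\top\Phi$ has degree at most $q$. The derivatives of $J_\nu$ and $J_\gamma$ at $u^*$ in the direction $\varphi$ therefore differ by
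$$\big|(\E_\nu-\E_\gamma)\big[\nabla R(X^*)^\top\Phi\big]\big|\le2Ab^{2L}(9\Omega)^{2L+1}\sqrt\delta\,\|\varphi\|\le C\sqrt{A\CE}\,\|\varphi\|.$$
By \eqref{ustar}, the derivative of $J_\nu$ in this direction is at most $C\sqrt{A\CE}\,\|\varphi\|$ in absolute value. Since $W$ is convex and the weights of $\nu$ are positive,
$$J_\nu(u^*+\varphi)\ge J_\nu(u^*)-C\sqrt{A\CE}\,\|\varphi\|+\tfrac12\|\varphi\|^2\ge J_\nu(u^*)-CA\CE.$$
Thus $SW(y)=\min_\CH J_\nu$ is within $CA\CE$ of $J_\nu(u^*)$. The lemma now follows from \eqref{ustar} and \eqref{value}. \qed

\section{Proof of Lemma~\ref{lma:fool}}\label{sec:fool}
Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$, equals $1$ on $[\frac23,\infty)$, and satisfies $|\chi^{(j)}|\le C^j(j!)^2$. A normalized primitive of the usual bump function $\exp(-1/((t-\frac13)(\frac23-t)))$ has these properties.

Let $G_0(x)=2\|x\|^2/d$. Chebyshev's inequality gives
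\begin{equation}\label{cheb}
\P\big(|G_0(X)-1|>\tfrac13\big)\le18/d.
\end{equation}
The factor $\chi(G_0)$ vanishes near $0$ and near each $x_j$ with $\|x_j\|^2<d/6$. We may therefore discard those points, and assume $\|x_j\|^2\ge d/6$ for all $j$.

\paragraph{Proof of (1).}
Let $r=\sqrt d/5$ and $\Theta=r^2/(2\sigma^2)=2\log(8N)$. Define
$$P=\{y:\ y^\top x_j\le r\|x_j\|\text{ for all }j\},\qquad\Psi(x)=-\log\P(x+\sigma Z\in P),$$
and put
$$G_1=\Psi/\Theta,\qquad\phi=\chi(G_0)\big(1-\chi(G_1)\big).$$
Since $\|x_j\|\ge2r$, the one-dimensional Gaussian tail bound gives $\Psi(x_j)\ge\Theta$. Hence $\phi$ vanishes near $x_j$.

Take $Z$ independent of $X$. The vector $X+\sigma Z$ is Gaussian with covariance at most $2\sigma^2I_d$, so
$$\P(X+\sigma Z\notin P)\le Ne^{-\Theta/2}=\tfrac18.$$
By Markov's inequality, $\Psi(X)\le\log2\le\Theta/3$ with probability at least $3/4$. The assumption $\sigma\ge1$ forces $d>200$. Together with \eqref{cheb}, this gives $\E\phi(X)\ge\frac12$.

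We now bound the derivatives of $\Psi$. Let $Y_x$ have the law of $x+\sigma Z$ conditioned to lie in $P$. These laws form an exponential family, and
$$\nabla^2\Psi(x)=\sigma^{-2}I_d-\sigma^{-4}\operatorname{Cov}(Y_x).$$
Pr\'ekopa's theorem shows that $\Psi$ is convex. Hence $0\preceq\nabla^2\Psi\preceq\sigma^{-2}I_d$, and $\operatorname{Cov}(Y_x)\preceq\sigma^2I_d$ for every $x$. Since $\Psi\ge0$, we also get $\|\nabla\Psi\|^2\le2\Psi/\sigma^2$.

For a unit vector $e$, let $T=e^\top(Y_x-\E Y_x)/\sigma$. Integrating the covariance bound twice along the exponential family gives $\E e^{\theta T}\le e^{\theta^2/2}$ for real $\theta$. For complex $|\theta|\le\frac12$, it follows that
$$|\E e^{\theta T}-1|\le\E\big(e^{|\theta|T}+e^{-|\theta|T}-2\big)\le2(e^{1/8}-1)<\tfrac12.$$
By Cauchy's estimate, the $k$th cumulant of $T$ is at most $2^kk!$ in absolute value. For $k\ge3$, the derivative $\partial_e^k\Psi(x)$ is $-\sigma^{-k}$ times that cumulant. Therefore
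$$\|\nabla^k\Psi\|_\op\le2^kk!\,\sigma^{-k},\qquad k\ge2.$$

Put $\eta=\sigma/\sqrt d\le1$, so that $1/\Theta=50\eta^2$. We have shown that each $G\in\{G_0,G_1\}$ satisfies
$$\|\nabla^kG\|_\op\le C^kk!\,\sigma^{-k}\eta^{\min(k,2)},\qquad k\ge1,$$
at every point where $G\le1$. Elsewhere $\chi(G)$ is locally constant.

Apply \eqref{chain} to $\chi(G)$. There are at most $k!$ partitions, and each satisfies
$$|\varpi|!\prod_{B\in\varpi}|B|!\le k!,\qquad\sum_{B\in\varpi}\min(|B|,2)\ge\min(k,2).$$
Hence $\|\nabla^k\chi(G)\|_\op\le C^k(k!)^3\sigma^{-k}\eta^{\min(k,2)}$. By Leibniz's rule, $\phi$ satisfies a bound of the same form. For $k\ge2$ this is the required estimate.

\paragraph{Proof of (2).}
Let $\ell=2m+1$. Let $\Pi$ be the orthogonal projection of $(\R^d)^{\otimes\ell}$ onto the span of the tensors $x_j^{\otimes\ell}$. Define
$$G_2(x)=(6/d)^\ell\|\Pi x^{\otimes\ell}\|^2,\qquad\phi=\chi(G_0)\big(1-\chi(G_0/4)\big)\big(1-\chi(G_2)\big).$$
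Then $G_2(x_j)\ge1$, so $\phi$ vanishes near $x_j$.

If $T$ is a tensor of unit Frobenius norm, then
$$\E\langle T,X^{\otimes\ell}\rangle^2\le(2\ell-1)!!\,d^{\ell/2}.$$
Indeed, a Wick pairing takes $i\le\ell/2$ traces within each copy of $T$, and each trace increases the Frobenius norm by at most a factor $\sqrt d$. Summing over an orthonormal basis of the range of $\Pi$ gives
$$\E G_2(X)\le C_mNd^{-\ell/2}\le C_md^{-1/2}.$$
By Markov's inequality and \eqref{cheb}, $\E\phi(X)\ge\frac12$ for large $d$.

Finally, $\phi$ is supported in $\{\|x\|^2\le2d\}$. The function $G_2$ is the restriction to the diagonal of a $2\ell$-linear form of norm at most $(6/d)^\ell$. On that ball, therefore, $\|\nabla^kG_2\|_\op\le C_{m,k}d^{-k/2}$. The same holds for $G_0$, and the chain and product rules finish the proof. \qed

\section{Expectations and nonconvex exponents}\label{sec:ext}
We first treat expectations under $\pi\propto e^{-\la f}$.

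\begin{corollary}
Let $f\in\CF_L$ and $\la\ge2A$. Let $g>0$ satisfy $g(0)=1$ and $\|\nabla^k\log g\|_\op\le A$ for $1\le k\le s$. If $n\ge3A$ and $18Kd/(n\la)\le\rho\le1$, then $\log\E_\pi g$ can be computed deterministically with error $CAd\rho^L$, at cost $(2d/\rho)^{CL^3n}$.
\end{corollary}

\begin{proof}
Let $\tilde f=2f-2\la^{-1}\log g$. Then $\nabla^2\tilde f\succeq I_d$, the derivatives of orders $2,\dots,s$ are bounded by $3A$, and $(\la/2)\|\nabla\tilde f(0)\|^2\le A$. Indicating the exponent by a subscript, we have $\E_\pi g=2^{d/2}I_{\tilde f}(\la/2)/I_f(\la)$. Apply Theorem~\ref{thm:alg} to both integrals.
\end{proof}

Below the threshold, convexity and global derivative bounds can be dropped.

\begin{corollary}
Let $f$ be continuous, with $f(x)\ge\kappa\min\{\|x\|^2,\|x\|\}$ on $\R^d$ for some $\kappa>0$. Suppose $f$ is $C^s$ on $\{\|x\|\le r_0\}$, with $\|\nabla^kf\|_\op\le A$ there for $3\le k\le s$. Suppose also that $f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f(0)=I_d$. There is $c>0$ such that the upper bound of Theorem~\ref{thm:main}(1) holds for this class when $d\le c\la$. All constants may depend on $A,L,r_0,\kappa$.
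\end{corollary}

\begin{proof}
Fix a piecewise polynomial $C^s$ cutoff $\psi$ that equals $1$ on $[0,\frac14]$ and $0$ on $[1,\infty)$. For a small constant $r\le r_0$, let
$$\tilde f(x)=\tfrac12\|x\|^2+\psi(\|x\|^2/r^2)\big(f(x)-\tfrac12\|x\|^2\big).$$
By Taylor's theorem, $\|\nabla^2\tilde f-I_d\|_\op\lesssim r$, which we make at most $\frac12$. Then $2\tilde f\in\CF_L$ with a larger bound $A$. Theorem~\ref{thm:main}(1) therefore applies to $I_{\tilde f}(\la)=2^{d/2}I_{2\tilde f}(\la/2)$.

The functions $f$ and $\tilde f$ agree for $\|x\|\le r/2$. Elsewhere both are at least $\kappa'\|x\|$, for a constant $\kappa'>0$. Hence
$$|I_f-I_{\tilde f}|\le\Big(\frac\la{2\pi}\Big)^{d/2}\int_{\|x\|\ge r/2}e^{-\la\kappa'\|x\|}\dd x\le e^{-\la\kappa'r/4}\Big(\frac{Cd}{\kappa'^2\la}\Big)^{d/2}.$$
On the other hand, $I_{\tilde f}\ge(2/3)^{d/2}$. For small $c$, the two logarithms thus differ by at most $2e^{-\la\kappa'r/4}\lesssim\la^{-L}$. This is within the claimed error, because $\log N\le d$.
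\end{proof}

\section{Comparison to the literature and an example}\label{sec:example}

\subsection{Comparison to the Laplace expansion}
After the Hessian at $0$ is normalized, \eqref{KK} applies to $\CF_L$ whenever $d\ge\log\la$ and $d^{L+1}/\la^L$ is small. It evaluates derivatives at a single point. Theorem~\ref{thm:main}(3) shows that polynomially many further points improve its worst-case error by at most a constant factor.

Outside that range the cost must be superpolynomial. For example, take $L=1$ and $d=\la^{3/4}$. The remainder in \eqref{KK} diverges, while the optimal cost $N(\varepsilon)$ of a fixed accuracy satisfies $\sqrt\la\lesssim\log N(\varepsilon)\lesssim\sqrt\la\log\la$.

Our approximation is the value of a convex program rather than a closed formula, and its constants are too large for direct numerical use. We do not know whether the factor $\log d$ between parts (1) and (2) of Theorem~\ref{thm:main} can be removed. Part (3) shows that the upper bound has the correct order when $N$ is polynomial in $d$.

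\subsection{Example: arbitrary three-body couplings}
Let $T$ be any symmetric $3$-tensor with $\|T\|_\op\le1$, and let
$$f(x)=\|x\|^2+\frac{T[x^{\otimes3}]}{128\sqrt{1+\|x\|^2}}.$$
Fix $x$ and a unit vector $e$, and put $R=\sqrt{1+\|x\|^2}$. Along the line $x+\theta e$, the second term extends holomorphically to $|\theta|\le R/4$, where its modulus is at most $R^2/32$. By Cauchy's estimate, its $k$th derivative is at most $4^kk!/32$ for $k\ge2$. Hence $f\in\CF_\infty$ with $A=3$.

The proof of Corollary~\ref{cor:cost}(2), applied with $\varepsilon=1/d$, now gives $\log I(\la)$ to within $1/d$ in $\exp(O((1+d/\la)\log^{14}d))$ operations. This is quasi-polynomial at every fixed temperature $d/\la$, uniformly over the couplings $T$.

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{lma:tree}
Suppose nonnegative numbers $a_k$ satisfy $a_1\le a$ and
$$a_k\le\sum_{\varpi\in\CP_k,\ |\varpi|\ge2}\beta^{|\varpi|-1}\prod_{B\in\varpi}a_{|B|},\qquad2\le k\le k_0.$$
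Then, for $1\le k\le k_0$,
$$\sum_{\varpi\in\CP_k}\beta^{|\varpi|-1}\prod_{B\in\varpi}a_{|B|}\le2(3k\beta)^{k-1}a^k.$$
\end{lemma}

\begin{proof}
Let $t_k$ count rooted trees with $k$ labelled leaves in which every internal vertex has at least two children. Then $t_1=1$ and $t_k=\sum_{|\varpi|\ge2}\prod_Bt_{|B|}$. By induction, both $a_k$ and the sum over $|\varpi|\ge2$ are at most $t_k\beta^{k-1}a^k$.

Such a tree has at most $k-1$ internal vertices and at most $2k-1$ vertices in all. A further leaf is attached either to an internal vertex or to a new vertex inserted above an existing one. Hence $t_{k+1}\le3k\,t_k$, and $t_k\le(3k)^{k-1}$.
\end{proof}

\begin{lemma}\label{lma:cub}
For $p,q\ge1$, there is a probability measure on $\R^p$ with at most $(p+1)^q$ atoms and the same moments as the standard Gaussian through degree $q$. It can be constructed in $(p+1)^{Cq}$ operations.
\end{lemma}

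\begin{proof}
This is Carath\'eodory's reduction, used as in \cite{LL}. Add one coordinate at a time. Take the product of the current measure with the $q$-point Gauss--Hermite rule; this preserves exactness through degree $q$.

There are at most $(p+1)^q$ monomials of degree at most $q$, including the constant. While there are more atoms than monomials, Gaussian elimination finds a nonzero signed measure on the atoms that annihilates every monomial. Add a multiple of it that keeps all weights nonnegative and makes one vanish. Repeating this restores the bound on the number of atoms at the stated cost.
\end{proof}

\end{document}
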